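\documentclass{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dsp}{(-\Delta_p)^s}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\Tail}{Tail}

\title{H\"older estimates for the time derivative of fractional $p$-caloric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the time derivative of a fractional $p$-caloric function is H\"older continuous in the interior, up to the explicit contribution of the exterior data, for every $s\in(0,1)$, every $p>2$ and in every dimension. In particular, solutions with continuous tails are $C^1$ in time, and bounded solutions in the whole space are $C^{1,\alpha}$ in time. The same argument gives a short proof of the H\"older continuity of the spatial gradient for $p<2/(1-s)$.
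\end{abstract}

\maketitle

\section{Introduction}

Let $s\in(0,1)$ and $p>2$. We study the interior regularity of solutions to
\begin{equation}\label{eq:main}
\p_tu+\dsp u=f,
\end{equation}
where
\[
\dsp u(t,x):=\mathrm{P.V.}\int_{\R^d}\frac{J(u(t,x)-u(t,y))}{|x-y|^{d+sp}}\dd y,\qquad J(a):=|a|^{p-2}a .
\]
Solutions with $f=0$ are called fractional $p$-caloric functions. They follow the steepest descent in $L^2$ of the $W^{s,p}$ energy. The equation is a nonlocal relative of $\p_tu=\Delta_pu$, whose solutions have a H\"older continuous gradient by the theorem of DiBenedetto and Friedman \cite{DF}.

Regularity in the space variable has advanced quickly. Local boundedness is proved in \cite{Str}, H\"older estimates in \cite{BLS,Liao,Tav}, and Lipschitz estimates in \cite{JSU,Prasad}. For $p<2/(1-s)$, Giovagnoli, Jesus and Silvestre proved that the gradient is H\"older continuous, first in the stationary case \cite{GJS1} and then for the evolution \cite{GJS2}. For stationary problems with a source term or with $p<2$, see \cite{GJ,Zhang}.

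Less is known about the other term in the equation. Set $\sigma:=2-p(1-s)$ and let $f=0$. Brasco, Lindgren and Str\"omqvist \cite{BLS} obtained H\"older continuity in time with any exponent below $1/\max\{1,\sigma\}$. Jesus, Sobral and Urbano \cite{JSU} reached Lipschitz continuity for $0<\sigma<1$. The closest result to ours is in \cite{GJS2}. If $\alpha_0$ is the small H\"older exponent of the gradient found there, solutions with continuous tails are $C^1$ in time for $0<\sigma<1+\alpha_0$. For $\sigma>1+\alpha_0$, which is the regime nearest to the local equation, the result is H\"older continuity with the exponent $(1+\alpha_0)/\sigma<1$.

All these results use the equation to convert regularity in space into regularity in time. An oscillation of size $r^b$ in a ball of radius $r$ corresponds to a time derivative of size $r^{b(p-1)-sp}$. So this route requires a spatial exponent $b\ge sp/(p-1)$, a fractional counterpart of the $C^{p'}$ conjecture that is not known in general.

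We show that $\p_tu$ is H\"older continuous for all $s\in(0,1)$ and $p>2$, without determining the optimal regularity in space. The only obstruction comes from the values of $u$ far away. We write $Q_{r_1,r_2}:=(-r_1,0]\times B_{r_2}$ and
\begin{equation}\label{eq:F}
F(t,x):=\int_{\R^d\setminus B_{3/2}}\frac{J(u(t,x)-u(t,y))}{|x-y|^{d+sp}}\dd y .
\end{equation}

\begin{theorem}\label{t:main}
Let $s\in(0,1)$, $p>2$ and $\gamma\in(s,1]$. Let $u$ be a weak solution of \eqref{eq:main} in $Q_{2,2}$ with
\[
M:=1+\|u\|_{L^\infty(Q_{2,2})}+\sup_{t\in(-2,0]}\Tail(u(t,\cdot);2)+\sup_{t\in(-2,0]}\|f(t,\cdot)\|_{C^{0,\gamma}(B_2)}^{1/(p-1)}<\infty .
\]
Then the distribution $V:=\p_tu+F-f$ is a H\"older continuous function in $Q_{1,1}$. For $(t,x),(t',y)\in Q_{1,1}$ we have $|V(t,x)|\le CM^{p-1}$ and
\[
|V(t,x)-V(t',y)|\le CM^{p-1}\big(M^{(p-2)\alpha}|t-t'|^\alpha+|x-y|^\alpha\big).
\]
The constants $\alpha>0$ and $C$ depend only on $d,s,p,\gamma$.
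\end{theorem}

The tail is defined in Section \ref{s:tails}. No regularity in time is assumed for $f$ or for the exterior values of $u$. The theorem says that $\p_tu$ is continuous exactly when $f-F$ is. The term $F$ cannot be removed: in \cite[Remark 1.3]{BLS}, a jump of the exterior data produces a jump of $\p_tu$.

\begin{corollary}\label{c:main}
Let $s\in(0,1)$, $p>2$, and let $u$ be as in Theorem \ref{t:main} with $f=0$.
\begin{enumerate}
\item If $t\mapsto u(t,\cdot)\in L^{p-1}_{sp}(\R^d)$ is continuous, then $\p_tu$ and $\dsp u$ are continuous functions in $Q_{1,1}$.
\item If this map is H\"older continuous, then $\p_tu$ and $\dsp u$ are H\"older continuous in $Q_{1,1}$.
\end{enumerate}
In particular, every bounded fractional $p$-caloric function in $(0,\infty)\times\R^d$ has a locally H\"older continuous time derivative.
\end{corollary}

Part (1) removes all restrictions on $s$ and $p>2$ from \cite[Theorem 1.2]{GJS2}. For uniformly elliptic nonlocal equations, H\"older estimates for $\p_tu$ are due to Chang-Lara and Kriventsov \cite{CK}. For the local equation $\p_tu=\Delta_pu$ with $p>2$, Lee, Lian, Yun and Zhang \cite{LLYZ} proved that $\p_tu$ is bounded, and we do not know of a continuity result valid in all dimensions. Our proof uses long-range interactions in an essential way, and its constants degenerate as $s\to1$. We do not treat $p<2$, and we do not claim that the condition $\gamma>s$ is optimal.

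The argument applies equally to translations in space.

\begin{theorem}\label{t:gradient}
In the setting of Theorem \ref{t:main}, assume that $\gamma=1$ and $p<2/(1-s)$. Then $\nabla u$ exists in $Q_{1,1}$, $|\nabla u|\le CM$ there, and
\[
|\nabla u(t,x)-\nabla u(t',y)|\le CM\big(M^{(p-2)\alpha}|t-t'|^\alpha+|x-y|^\alpha\big).
\]
\end{theorem}

For $f=0$ and continuous tails this is the main theorem of \cite{GJS2}. We include it because it takes only a few more lines, and because the proof needs neither a prior Lipschitz estimate nor a regularization of the equation. Together with Corollary \ref{c:main}, it shows that bounded solutions in the whole space are locally $C^{1,\alpha}$ jointly in $(t,x)$ when $2<p<2/(1-s)$.

The only regularity result that we use is the following. It is the H\"older estimate of Tavakoli \cite{Tav}, specialized to bounded right-hand sides and combined with a covering argument. The case $f=0$ goes back to \cite{BLS}.

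\begin{theorem}[\cite{BLS,Tav}]\label{t:holder}
Let $0<\beta<\min\{1,sp/(p-1)\}$. There is $\nu=\nu(s,p,\beta)\in(0,1)$ with the following property. If $u$ is a weak solution of \eqref{eq:main} in $Q_{1,1}$ and
\[
\|u\|_{L^\infty(Q_{1,1})}+\sup_{t\in(-1,0]}\Tail(u(t,\cdot);1)+\|f\|_{L^\infty(Q_{1,1})}\le A,
\]
then, for every $\vartheta\in(0,1)$,
\[
|u(t,x)-u(t',y)|\le C(d,s,p,\beta,A,\vartheta)\big(|x-y|^\beta+|t-t'|^\nu\big)\quad\text{in }Q_{\vartheta,\vartheta}.
\]
\end{theorem}

\subsection{Strategy of the proof}

The difference between $u$ and one of its translates solves a linear equation with a symmetric kernel, which degenerates where $u(t,x)$ and $u(t,y)$ are close. We never prove that this kernel is coercive. Instead, Section \ref{s:linear} gives an approximate maximum principle that needs only an upper bound for the kernel. Its proof tests with a negative power of a supersolution, an idea of Moser \cite{Moser} (see \cite{FK} for nonlocal equations). It plays the part of the exit time estimates for jump processes, as in \cite{BBCK}. The rest of the proof has three stages.

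In the \textbf{first stage} we build a sequence of shrinking cylinders around a given point, in the spirit of DiBenedetto's intrinsic scaling \cite{DiB}. At each step we ask whether the rescaled solution is nearly constant in space. If it is, we call the step \emph{flat} and lower the amplitude so much that the natural size of $\p_tu$ decreases. As in \cite{GJS2}, the rescaling is done modulo functions of time.

In the \textbf{second stage} we show that every step that is not flat reduces the oscillation of solutions to the linear equation. At such a step $u$ takes three well separated values on three small balls, and every point interacts with at least two of these balls. Gaining positivity through a long-range interaction is an idea from \cite{Sil,CCV}, which is also central in \cite{GJS1,GJS2}.

In the \textbf{third stage} we estimate a second difference of $u$ in time by counting the steps. If a fixed proportion of them are not flat, the second stage applies. Otherwise the flat steps make the second difference small directly. In both cases we gain a fixed power of the increment, and we iterate this gain as in \cite[Section 5.3]{CC}.

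\subsection{Notation}

We write $Q_{r_1,r_2}(t_0,x_0):=(t_0,x_0)+Q_{r_1,r_2}$ and $\bar u(t,x):=u(t,x)-u(t,0)$. Constants that depend only on $d,s,p,\gamma$ are called universal, and are denoted by $C$ and $c$. We write $C_\rho$ when there is a further dependence on a radius $\rho$. We fix once and for all
\[
s<\beta<\min\Big\{\gamma,\frac{sp}{p-1}\Big\},
\]
and the corresponding $\nu$ from Theorem \ref{t:holder}. On a cylinder $I\times B$ we set $[v]_\beta:=\sup_{t\in I}[v(t,\cdot)]_{C^\beta(B)}$, and $X(I\times B)$ is the space of bounded continuous functions with $[v]_\beta<\infty$. Finally, $\Delta_hv(t,x):=v(t,x)-v(t-h,x)$ and $\Delta_h^2:=\Delta_h\Delta_h$.

\section{Preliminaries}

We often use the identity
\begin{equation}\label{eq:J}
J(a)-J(b)=k(a,b)(a-b),\qquad k(a,b):=(p-1)\int_0^1|b+\theta(a-b)|^{p-2}\dd\theta ,
\end{equation}
and the elementary bounds $c_p\max\{|a|,|b|\}^{p-2}\le k(a,b)\le(p-1)\max\{|a|,|b|\}^{p-2}$.

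\subsection{Weak solutions}

If $B$ is a ball or $B=\R^d$, we define the distribution $\A_Bu$ by
\[
\langle\A_Bu,\varphi\rangle:=\frac12\iint_{B\times B}\frac{J(u(x)-u(y))(\varphi(x)-\varphi(y))}{|x-y|^{d+sp}}\dd x\dd y,\qquad\varphi\in C_c^\infty(B).
\]
We always understand $\dsp u$ as the distribution $\A_{\R^d}u$. Let $L^{p-1}_{sp}(\R^d)$ be the space $L^{p-1}$ for the measure $(1+|y|)^{-d-sp}\dd y$.

\begin{definition}
A weak solution of \eqref{eq:main} in $I\times\Omega$ is a function
\[
u\in C(I;L^2_{\rm loc}(\Omega))\cap L^p_{\rm loc}(I;W^{s,p}_{\rm loc}(\Omega))\cap L^\infty_{\rm loc}(I;L^{p-1}_{sp}(\R^d))
\]
that satisfies $\p_tu+\A_{\R^d}u=f$ in the sense of distributions.
\end{definition}

All equations and inequalities below are meant in the sense of distributions.

\subsection{Tail functions}\label{s:tails}

For $R>0$ and a measurable set $D$ at positive distance from $x$, let
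\[
\Tail(u;R):=\Big(\int_{\R^d\setminus B_R}\frac{|u(y)|^{p-1}}{|y|^{d+sp}}\dd y\Big)^{\frac1{p-1}},\qquad
F_D[u](x):=\int_D\frac{J(u(x)-u(y))}{|x-y|^{d+sp}}\dd y .
\]
If $B'\subset B$, then $\A_Bu=\A_{B'}u+F_{B\setminus B'}[u]$ in $B'$. In particular, the function in Theorem \ref{t:main} is $V=-\A_{B_{3/2}}u$.

If $|x|\le r$ and $D\cap B_{2r}=\emptyset$, then \eqref{eq:J} and the mean value theorem for the kernel give
\begin{equation}\label{eq:force}
\big|F_D[u](x)-F_D[u](0)\big|\le C\int_D\Big[\big(|\bar u(x)|+|\bar u(y)|\big)^{p-2}|\bar u(x)|+|\bar u(y)|^{p-1}\frac{|x|}{|y|}\Big]\frac{\dd y}{|y|^{d+sp}} .
\end{equation}

\subsection{Scaling}\label{s:scaling}

For $t_0\in(-1,0]$, the function $M^{-1}u(t_0+M^{2-p}t,x)$ solves \eqref{eq:main} with right-hand side $M^{1-p}f(t_0+M^{2-p}t,x)$. We may therefore work under the assumption
\begin{equation}\label{eq:standing}
u\text{ solves \eqref{eq:main} in }Q_{1,2},\quad |u|\le1\text{ in }Q_{1,2},\quad\Tail(u(t,\cdot);2)\le1,\quad\|f(t,\cdot)\|_{C^{0,\gamma}(B_2)}\le1,
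\end{equation}
which is in force from now on. By Theorem \ref{t:holder} and a covering argument,
\begin{equation}\label{eq:u-holder}
|u(t,x)-u(t',y)|\le C\big(|x-y|^\beta+|t-t'|^\nu\big)\quad\text{in }Q_{7/8,7/4}.
\end{equation}
If $x,x'\in B_{3/2}$ are at distance at least $\rho$ from $D$, then arguing as for \eqref{eq:force} and using H\"older's inequality we get, at each time,
\begin{equation}\label{eq:crude}
|F_D[u](x)|\le C_\rho,\qquad\big|F_D[u](x)-F_D[u](x')\big|\le C_\rho\big(|u(x)-u(x')|+|x-x'|\big).
\end{equation}

To zoom in, we fix a point of $Q_{1/2,9/8}$ and translate it to the origin. Given a radius $r$ and an amplitude $\omega$, we put $\tau:=r^{sp}\omega^{2-p}$ and
\begin{equation}\label{eq:rescale}
u_{r,\omega}(t,x):=\frac1\omega\Big[u(\tau t,rx)-u(0,0)-\int_0^{\tau t}\big(f-F_{\R^d\setminus B_{2r}}[u]\big)(t',0)\dd t'\Big].
\end{equation}
The spatial increments of $u_{r,\omega}$ are those of $u$, rescaled. Moreover $\p_tu_{r,\omega}+\A_{B_2}u_{r,\omega}=g$ in $Q_{1,1}$, where
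\begin{equation}\label{eq:g}
g(t,x)=\frac\tau\omega\Big[\big(f-F_{\R^d\setminus B_{2r}}[u]\big)(\tau t,rx)-\big(f-F_{\R^d\setminus B_{2r}}[u]\big)(\tau t,0)\Big].
\end{equation}

\section{The linearized equation}\label{s:linear}

Given a ball $B$ and a measurable kernel $K(t;x,y)\geq0$, symmetric in $x$ and $y$, we define
\[
\langle\LL_Bv,\varphi\rangle:=\frac12\iint_{B\times B}K(t;x,y)(v(x)-v(y))(\varphi(x)-\varphi(y))\dd x\dd y .
\]
By \eqref{eq:J}, two functions $u$ and $\tilde u$ satisfy $\A_Bu-\A_B\tilde u=\LL_B(u-\tilde u)$ with
\begin{equation}\label{eq:K}
K(t;x,y)=\frac{k\big(u(t,x)-u(t,y),\,\tilde u(t,x)-\tilde u(t,y)\big)}{|x-y|^{d+sp}} .
\end{equation}
If both functions are $C^s$ in space, then
\begin{equation}\label{eq:Kupper}
0\le K(t;x,y)\le\Lambda|x-y|^{-d-2s}
\end{equation}
for some $\Lambda$. Since $\beta>s$, the double integral then converges absolutely for $v,\varphi\in C^\beta$.

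For a smooth function $\psi$, the distribution $\LL_B\psi$ need not be bounded, so we cannot use $\psi$ as a barrier in the usual way. The next lemma is the substitute.

\begin{lemma}[Approximate maximum principle]\label{l:max}
Let $B=B_{1/2}$, and let $K$ be symmetric and satisfy \eqref{eq:Kupper}. Assume that $z,\psi\in X([t_1,t_2]\times B)$ satisfy
\[
\p_tz+\LL_Bz\le\LL_B\psi\quad\text{in }(t_1,t_2)\times B_{1/4},
\]
and that $z\le0$ both when $t=t_1$ and when $|x|\ge1/8$. Then
\[
z\le C_*\sqrt{\Lambda(t_2-t_1)}\,[\psi]_\beta\quad\text{in }[t_1,t_2]\times B,
\]
where $C_*$ depends only on $d,s,\beta$.
\end{lemma}

\begin{proof}
We may assume $[t_1,t_2]=[0,S]$. Set $L:=[\psi]_\beta$ and $q:=1+d/(\beta-s)$, so that $|x|^{2\beta-2s-d}\in L^{q'}(B_1)$. For $\lambda>0$ to be chosen, let $Z:=\lambda(1+t/S)-z$. Then
\begin{equation}\label{eq:Z}
\p_tZ+\LL_B(Z+\psi)\ge\lambda/S\quad\text{in }(0,S)\times B_{1/4}.
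\end{equation}
For an integer $m\ge2$, define
\[
W:=\min\{\max\{Z,\lambda/m\},\lambda\},\qquad\varphi:=W^{-q-1}-\lambda^{-q-1}.
\]
Thus $\varphi$ is a nonnegative Lipschitz function of $Z$, and it vanishes for $t=0$ and for $|x|\ge1/8$. Let $H$ be the function with $H'(Z)=-\varphi$ and $H(\lambda)=0$, and let $Y(t):=\int_BH(Z(t,x))\dd x$. Then $Y$ is continuous, $Y(0)=0$, and
\begin{equation}\label{eq:H}
H(Z)\ge\int_W^\lambda\big(\xi^{-q-1}-\lambda^{-q-1}\big)\dd\xi\ge\frac1qW^{-q}-2\lambda^{-q}.
\end{equation}
Testing \eqref{eq:Z} with $\varphi$ gives
\begin{equation}\label{eq:Y}
Y'\le-\frac\lambda S\int_B\varphi\dd x+\langle\LL_B(Z+\psi),\varphi\rangle .
\end{equation}
To justify this, mollify \eqref{eq:Z} in time and test with the same function of the mollified $Z$. Test functions of class $C^\beta$ are admissible by mollification in space. All the double integrands that appear are bounded by a multiple of $|x-y|^{2\beta-2s-d}$, so both limits follow by dominated convergence.

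Consider a pair of points with $D:=W(y)-W(x)>0$. Then $Z(y)-Z(x)\ge D$, and
\[
0\le\varphi(x)-\varphi(y)=W(x)^{-q-1}\Big(1-\frac{W(x)^{q+1}}{W(y)^{q+1}}\Big)\le(q+1)W(x)^{-q-1}\frac D{W(y)} .
\]
Since $D(L|x-y|^\beta-D)\le L^2|x-y|^{2\beta}/4$, we obtain
\[
\big((Z+\psi)(x)-(Z+\psi)(y)\big)\big(\varphi(x)-\varphi(y)\big)\le\frac{q+1}4L^2|x-y|^{2\beta}\,W(x)^{-q-1}W(y)^{-1}.
\]
The extra factor $W^{-1}$ is evaluated at $y$ rather than at $x$, so it gets averaged. By symmetry, \eqref{eq:Kupper} and H\"older's inequality in $y$,
\[
\langle\LL_B(Z+\psi),\varphi\rangle\le C\Lambda L^2\,\|W^{-1}\|_{L^q(B)}\int_BW^{-q-1}\dd x .
\]

As long as $Y\le2|B|\lambda^{-q}$, inequality \eqref{eq:H} gives $\|W^{-1}\|_{L^q(B)}\le C/\lambda$, and \eqref{eq:Y} becomes
\[
Y'\le\Big(\frac{C'\Lambda L^2}\lambda-\frac\lambda S\Big)\int_BW^{-q-1}\dd x+\frac{|B|\lambda^{-q}}S .
\]
Take any $\lambda>L\sqrt{C'\Lambda S}$. The first term is then negative, and by continuity $Y\le|B|\lambda^{-q}$ on all of $[0,S]$. By \eqref{eq:H}, $|\{Z(t,\cdot)\le0\}|\le Cm^{-q}$ for every $t$. Letting $m\to\infty$ we get $Z\ge0$, hence $z\le2\lambda$.
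\end{proof}

\section{First stage: the intrinsic scales}\label{s:scales}

We first describe the class of functions that is preserved as we zoom in.

\begin{definition}\label{d:normalized}
A function $U\in X(Q_{1,2})$ is \emph{normalized} if $|U|\le1$, $U(0,0)=0$, and
\[
\p_tU+\A_{B_2}U=g\quad\text{in }Q_{1,1},\qquad\text{where }|g(t,x)|\le|x|^\gamma+|\bar U(t,x)| .
\]
\end{definition}

Extended by zero outside $B_2$, a normalized function solves \eqref{eq:main} in $Q_{1,1}$ with the bounded right-hand side $g+F_{\R^d\setminus B_2}[U]$. Theorem \ref{t:holder} gives a universal $C_0$ such that
\begin{equation}\label{eq:U-holder}
|U(t,x)-U(t',y)|\le C_0\big(|x-y|^\beta+|t-t'|^\nu\big)\quad\text{in }Q_{3/4,3/4}.
\end{equation}
We set $\Lambda:=(p-1)C_0^{p-2}$ and fix $T\in(0,1/8]$ such that
\begin{equation}\label{eq:T}
C_*\sqrt{2\Lambda T}\le1/32 .
\end{equation}
We also fix two exponents
\begin{equation}\label{eq:ab}
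0<a<\min\Big\{\gamma,\frac{sp}{p-2}\Big\},\qquad b:=\frac{sp+a}{p-1}.
\end{equation}
Note that $sp-b(p-2)=b-a>0$. When $\gamma=1$ and $p<2/(1-s)$, we can and do require in addition that $a>p(1-s)-1$, that is, $b>1$.

\begin{definition}
A normalized function $U$ is \emph{flat} if $|\bar U|\le\eps$ in $Q_{T,1/4}$.
\end{definition}

The universal constant $\eps$ is chosen in Lemma \ref{l:step} below. Once it is known, we fix $\ell\in(0,T/2]$ such that
\begin{equation}\label{eq:ell}
C_0\big(\ell^\beta+(2\ell)^\nu\big)\le\eps/8 .
\end{equation}
The goal of this section is the following statement.

\begin{proposition}\label{p:scales}
There are universal constants $\rho_0,\kappa_0,\kappa_1\in(0,1/8]$, with $\kappa_0^{b-a}\le T$ and $\kappa_1^{sp}\le\ell$, such that the following holds for $0<\rho\le\rho_0$. Set $(r_0,\omega_0):=(\rho,1)$ and, recursively, $U_n:=u_{r_n,\omega_n}$ and
\[
(r_{n+1},\omega_{n+1}):=\begin{cases}(\kappa_0r_n,\ \kappa_0^b\omega_n)&\text{if $U_n$ is flat},\\(\kappa_1r_n,\ \omega_n)&\text{otherwise}.\end{cases}
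\]
Then every $U_n$ is normalized.
\end{proposition}

For a normalized $U$, a radius $\kappa\le1/8$ and an amplitude $\omega$ with $\theta:=\kappa^{sp}\omega^{2-p}\le1/2$, we define
\[
U_{\kappa,\omega}(t,x):=\frac1\omega\Big[U(\theta t,\kappa x)+\int_0^{\theta t}F_{B_2\setminus B_{2\kappa}}[U](t',0)\dd t'\Big].
\]
This is consistent with \eqref{eq:rescale}, in the sense that $(u_{r,\omega'})_{\kappa,\omega}=u_{\kappa r,\omega\omega'}$.

\begin{lemma}\label{l:step}
Let $U$ be normalized.
\begin{enumerate}
\item If $\kappa$ is smaller than a universal constant, then $U_{\kappa,1}$ is normalized.
\item There are universal $\kappa_0\le1/8$ and $\eps>0$, with $\kappa_0^{b-a}\le T$, such that $U_{\kappa_0,\kappa_0^b}$ is normalized whenever $U$ is flat.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $U':=U_{\kappa,\omega}$ and $D:=B_2\setminus B_{2\kappa}$. Clearly $U'(0,0)=0$, and $U'\in X(Q_{1,2})$ by \eqref{eq:U-holder}. We have $\p_tU'+\A_{B_2}U'=g'$ in $Q_{1,1}$, where
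\[
g'(t,x)=\frac\theta\omega\Big[g(\theta t,\kappa x)-F_D[U](\theta t,\kappa x)+F_D[U](\theta t,0)\Big].
\]
By \eqref{eq:force},
\begin{equation}\label{eq:gprime}
|g'(t,x)|\le\frac\theta\omega\big(\kappa^\gamma+C\kappa I_1\big)|x|^\gamma+\theta(1+CI_0)\,|\overline{U'}(t,x)|,
\end{equation}
where, with suprema over $t\in(-\theta,0]$ and $x\in B_\kappa$,
\[
I_0:=\sup\int_D\frac{(|\bar U(t,x)|+|\bar U(t,y)|)^{p-2}}{|y|^{d+sp}}\dd y,\qquad I_1:=\sup\int_D\frac{|\bar U(t,y)|^{p-1}}{|y|^{d+sp+1}}\dd y .
\]

(1) Here $\omega=1$ and $\theta=\kappa^{sp}$. By \eqref{eq:U-holder} and $|U|\le1$, we have $|\bar U(t,y)|\le C|y|^s$ in $Q_{3/4,2}$. Hence $I_0\le C\kappa^{-2s}$, $I_1\le C\kappa^{-s-1}$ and $|F_D[U](t,0)|\le C\kappa^{-s}$. It follows that
\[
|g'|\le C\kappa^{s(p-1)}|x|^\gamma+C\kappa^{s(p-2)}|\overline{U'}|,\qquad|U'|\le C\big(\kappa^\beta+\kappa^{sp\nu}+\kappa^{s(p-1)}\big).
\]
Since $p>2$, the function $U'$ is normalized for small $\kappa$.

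(2) Here $\omega=\kappa^b$, $\theta=\kappa^{b-a}\le T$ and $\theta/\omega=\kappa^{-a}$. Splitting $D$ at radius $1/4$ gives
\[
I_0\le C+C\eps^{p-2}\kappa^{-sp},\qquad I_1\le C+C\eps^{p-1}\kappa^{-sp-1}.
\]
So $I_0+I_1\le C$, with $C$ independent of $\kappa$, provided that $\eps$ is small in terms of $\kappa$. Then \eqref{eq:gprime} gives $|g'|\le C\kappa^{\gamma-a}|x|^\gamma+C\kappa^{b-a}|\overline{U'}|$. We fix $\kappa=\kappa_0$ so that both coefficients are at most $1/8$, and require $\eps\le\omega/8$. Then $|\overline{U'}|\le1/8$ in $Q_{1,2}$ and $|g'|\le1/4$ in $Q_{1,1}$.

It remains to prove that $|U'|\le1$. Fix a nonnegative $\varphi\in C_c^\infty(B_1)$ with integral one. For $x,y\in B_2$ we have $|U'(t,x)-U'(t,y)|\le\omega^{-1}\min\{2\eps,C_0|x-y|^s\}$, so
\[
|\langle\A_{B_2}U',\varphi\rangle|\le C\omega^{1-p}\int_{B_4}\min\{2\eps,C_0|z|^s\}^{p-1}|z|^{1-d-sp}\dd z .
\]
The integrand is dominated by $C|z|^{1-s-d}$. The right-hand side is therefore at most $1/4$ if $\eps$ is small enough, and this fixes $\eps$. By the equation, $\int U'(t,x)\varphi(x)\dd x$ has time derivative bounded by $1/2$. At $t=0$ its absolute value is at most $1/8$, because $U'(0,0)=0$. Since $U'(t,\cdot)$ has oscillation at most $1/4$, we conclude that $|U'|\le7/8$.
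\end{proof}

\begin{proof}[Proof of Proposition \ref{p:scales}]
The proof of Lemma \ref{l:step}(1) also shows that $U_0=u_{\rho,1}$ is normalized for small $\rho$. Indeed, we use \eqref{eq:g} and take $D=\R^d\setminus B_{2\rho}$. In the integrals, the region $|y|\le1/2$ is handled by \eqref{eq:u-holder}, and the region $|y|>1/2$ contributes a universal constant by \eqref{eq:standing}. The term $f(t',0)$ in \eqref{eq:rescale} contributes at most $\rho^{sp}$. We take $\rho_0\le1/16$ with $\rho_0^{sp}\le1/4$.

Now choose $\kappa_1\le1/8$ so that Lemma \ref{l:step}(1) applies and $\kappa_1^{sp}\le\ell$. The proposition follows by induction.
\end{proof}

For the rest of the paper we use the notation
\[
\tau_n:=r_n^{sp}\omega_n^{2-p},\qquad Q^n:=Q_{\tau_n/2,\,r_n/2},\qquad D_n:=B_{r_n/2}\setminus B_{r_{n+1}/2},
\]
and we let $P_n$ be the number of indices $j<n$ for which $U_j$ is not flat. By construction,
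\begin{equation}\label{eq:ratios}
c\le\frac{r_{n+1}}{r_n}\le\frac14,\qquad c\le\frac{\tau_{n+1}}{\tau_n}\le\frac14 .
\end{equation}

\section{Second stage: reducing the oscillation}\label{s:osc}

In this section we prove that each step that is not flat improves the oscillation of solutions to the linearized equation.

\begin{proposition}\label{p:decay}
There is a universal $\delta>0$ with the following property. Let $N\ge0$, $0\le h\le\tau_N/8$ and $|\xi|\le r_N/8$. Let $K$ be the kernel \eqref{eq:K} for $u$ and $\tilde u(t,x):=u(t-h,x+\xi)$, and let $B:=B_{r_0/2}$. Assume that $v,G\in X(Q^0)$ satisfy
\[
\p_tv+\LL_B(v-G)=R\quad\text{in }Q_{\tau_0/2,\,r_0/4},\qquad\|v\|_{L^\infty}+[G]_\beta+\|R\|_{L^\infty}\le E .
\]
Then $\osc_{Q^N}v\le C(1-\delta)^{P_N}E$.
\end{proposition}

We begin with a single step.

\begin{lemma}[Improvement of oscillation]\label{l:osc}
For every $\Lambda_1>0$ there are $\delta_0,\eta>0$, depending only on $\Lambda_1$ and on universal constants, such that the following holds. Let $U$ be normalized and not flat, let $B:=B_{1/2}$, and let $K$ be a symmetric kernel with
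\begin{equation}\label{eq:Kboth}
c_p\frac{|U(t,x)-U(t,y)|^{p-2}}{|x-y|^{d+sp}}\le K(t;x,y)\le\frac\Lambda{|x-y|^{d+2s}}\qquad\text{for }t\in(-1/2,0],\ x,y\in B .
\end{equation}
Assume that $v,G\in X(Q_{1/2,1/2})$ satisfy $0\le v\le1$, $[G]_\beta\le\eta$, and
\[
-\Lambda_1v-\eta\le\p_tv+\LL_B(v-G)\le\Lambda_1(1-v)+\eta\quad\text{in }Q_{1/2,1/4}.
\]
Then $\osc_{Q_{\ell,1/16}}v\le1-\delta_0$.
\end{lemma}

\begin{proof}
There is $(t_*,y_*)\in Q_{T,1/4}$ with $|\bar U(t_*,y_*)|>\eps$. By the intermediate value theorem, there are $y_1,y_2,y_3\in B_{1/4}$ such that the three values $U(t_*,y_i)$ are at mutual distances greater than $\eps/2$. Let $I:=(t_*-2\ell,t_*-\ell)\subset(-2T,-\ell)$. By \eqref{eq:U-holder} and \eqref{eq:ell}, $U$ differs from $U(t_*,y_i)$ by at most $\eps/8$ in $I\times B_\ell(y_i)$.

Any real number is within $\eps/4$ of at most one of the three values. Hence, for each $(t,x)\in I\times B$, there are at least two indices $i$ such that
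\begin{equation}\label{eq:two}
K(t;x,y)\ge c_1:=c_p(\eps/8)^{p-2}\quad\text{for all }y\in B_\ell(y_i).
\end{equation}
Let $\mu(t)$ be the median of the averages of $v(t,\cdot)$ over the three balls $B_\ell(y_i)$. Replacing $(v,G)$ with $(1-v,-G)$ preserves the hypotheses and turns $\mu$ into $1-\mu$. So we may assume that $\int_I\mu\ge\ell/2$.

Split the kernel as $K=K^0+K^1$ with $K^1:=\min\{K,c_1\}$, and let $\LL^0,\LL^1$ be the corresponding operators on $B$. Both kernels are symmetric, and $K^0$ satisfies \eqref{eq:Kupper}. Among any two of the three averages, one is at least $\mu(t)$. Therefore \eqref{eq:two} gives, in $Q_{1/2,1/4}$,
\[
\LL^1v\le c_1|B|\,v-c_1|B_\ell|\,\mu\,\mathbf 1_I(t),\qquad|\LL^1G|\le c_1|B|\eta .
\]
Set $A:=\Lambda_1+c_1|B|$, $\tilde v:=e^{A(t+2T)}v$, $\tilde G:=e^{A(t+2T)}G$ and $\eta':=e^A(1+c_1|B|)\eta$. With
\[
m(t):=c_1|B_\ell|\int_{-2T}^t\mu\,\mathbf 1_I\dd t',
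\]
we obtain $\p_t\tilde v+\LL^0(\tilde v-\tilde G)\ge m'(t)-\eta'$ in $(-2T,0)\times B_{1/4}$.

Let $\chi(x):=(1-8|x|)_+$ and $z:=m\chi-\eta'(t+2T)-\tilde v$. Since $m'\ge0$ and $\chi\le1$,
\[
\p_tz+\LL^0z\le\LL^0(m\chi-\tilde G)\quad\text{in }(-2T,0)\times B_{1/4}.
\]
Moreover $z\le0$ when $t=-2T$ and when $|x|\ge1/8$. Lemma \ref{l:max} and \eqref{eq:T} yield
\[
z\le\tfrac1{32}\big(8m(0)+\eta'\big).
\]
In $Q_{\ell,1/16}$ we have $m=m(0)$ and $\chi\ge1/2$, so $\tilde v\ge m(0)/4-\eta'$ there. Recall that $m(0)\ge c_1|B_\ell|\ell/2$. If $\eta$ is small enough, we conclude that $v\ge\delta_0:=e^{-A}c_1|B_\ell|\ell/16$ in $Q_{\ell,1/16}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:decay}]
Let $M_n:=A(1-\delta)^{P_n}E$. The constants $A\ge2$ and $\delta$ are chosen below, subject to $1-\delta\ge\max\{1/2,4^{-\beta}\}$. We construct intervals $I_0\supset I_1\supset\dots\supset I_N$ with $|I_n|=M_n$ and $v(Q^n)\subset I_n$. The interval $I_0$ exists because $|v|\le E$. Suppose that $I_0,\dots,I_n$ have been found and $n<N$. If $U_n$ is flat, we take $I_{n+1}:=I_n$.

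Assume that $U_n$ is not flat, and define
\[
\hat v(t,x):=\frac{v(\tau_nt,r_nx)-\min I_n}{M_n},\quad\hat G(t,x):=\frac{G(\tau_nt,r_nx)}{M_n},\quad\hat K(t;x,y):=\tau_nr_n^dK(\tau_nt;r_nx,r_ny).
\]
Then $\hat K$ is the kernel \eqref{eq:K} for $U_n$ and its translate by $(-h/\tau_n,\xi/r_n)$. This translation maps $Q_{1/2,1/2}$ into $Q_{3/4,3/4}$, so \eqref{eq:U-holder} gives \eqref{eq:Kboth}. In $Q_{1/2,1/4}$ we have $\p_t\hat v+\hat\LL_{B_{1/2}}(\hat v-\hat G)=\hat R$, where, with $(t',x'):=(\tau_nt,r_nx)$,
\[
\hat R(t,x)=\frac{\tau_n}{M_n}\Big[R(t',x')-\sum_{j<n}\int_{D_j}K(t';x',y)\big((v-G)(t',x')-(v-G)(t',y)\big)\dd y\Big].
\]

Let $j<n$ and $y\in D_j$. Then $|x'|\le|y|/2$. Since $|U_j|\le1$, the increments of $u$ and of $\tilde u$ between $x'$ and $y$ are at most $2\omega_j$. By \eqref{eq:ratios},
\[
\tau_n\int_{D_j}K(t';x',y)\dd y\le C\tau_n\omega_j^{p-2}r_{j+1}^{-sp}\le C_1\frac{\tau_n}{\tau_j}\le C_14^{j-n},
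\]
with $C_1$ universal. Since $v(t',y)\in I_j$ and $I_n\subset I_j$, the distance from $v(t',y)$ to $I_n$ is at most
\[
M_j-M_n\le\big((1-\delta)^{j-n}-1\big)M_n .
\]
Finally,
\[
|G(t',x')-G(t',y)|\le Er_j^\beta\le E(1-\delta)^j\le2^{n-j}M_n/A ,
\]
and similarly $[\hat G]_\beta\le1/A$ and $\tau_n|R|\le M_n/A$. Summing over $j$, we find
\[
-C_1\hat v-\eta_1\le\hat R\le C_1(1-\hat v)+\eta_1,\qquad\eta_1:=\frac{C_1+1}A+C_1\sum_{i\ge1}4^{-i}\big((1-\delta)^{-i}-1\big).
\]

Let $\delta_0$ and $\eta$ be given by Lemma \ref{l:osc} with $\Lambda_1=C_1$. We fix $A$ large and $\delta\le\delta_0$ small so that $\eta_1\le\eta$. The lemma then applies to $\hat v$. In the rescaled variables, $Q^{n+1}$ is $Q_{\kappa_1^{sp}/2,\,\kappa_1/2}\subset Q_{\ell,1/16}$. Hence $\osc_{Q^{n+1}}v\le(1-\delta)M_n=M_{n+1}$, and we can choose $I_{n+1}$.
\end{proof}

\begin{remark}[Order of the constants]
The constants are fixed in the order
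\[
C_0,\Lambda,T;\qquad\kappa_0;\qquad\eps;\qquad\ell;\qquad\kappa_1;\qquad C_1;\qquad\delta_0,\eta;\qquad A,\delta .
\]
There is no circularity, because $T$ and $\ell$ do not depend on the parameter $\Lambda_1$ of Lemma \ref{l:osc}. None of these constants depends on $\rho$.
\end{remark}

\section{Third stage: second differences in time}\label{s:second}

In the original coordinates, with $F$ as in \eqref{eq:F}, define
\[
w(t,x):=u(t,x)+\int_0^t(F-f)(t',x)\dd t'\qquad\text{in }Q_{7/8,5/4}.
\]
Then $\p_tw=V$. By \eqref{eq:u-holder} and \eqref{eq:crude}, $u-w$ is Lipschitz in time, and $w$ satisfies the estimate \eqref{eq:u-holder} in this cylinder.

\begin{proposition}\label{p:second}
There is a universal $\alpha_1>0$ such that, for $(t_0,x_0)\in Q_{1/2,9/8}$, $\rho\le\rho_0$ and $0<h\le\rho^{sp}/8$,
\[
|\Delta_h^2w(t_0,x_0)|\le C_\rho\,h^{\alpha_1}\Big(h+\sup_{Q_{\rho^{sp}/2,\,\rho/2}(t_0,x_0)}|\Delta_hu|\Big).
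\]
\end{proposition}

\begin{proof}
Translate $(t_0,x_0)$ to the origin, and let $B_*$ be the translate of $B_{3/2}$. Denote by $E_0$ the quantity in parentheses. Let $N$ be the largest index with $h\le\tau_N/8$. By \eqref{eq:ratios},
\begin{equation}\label{eq:N}
\tau_N\le Ch,\qquad N\ge c\log(1/h)-C_\rho .
\end{equation}
Let $B:=B_{r_0/2}$. By \eqref{eq:u-holder}, for every measurable $D\subset B_*\setminus B$,
\begin{equation}\label{eq:outer}
\osc_{t\in[-2h,0]}F_D[u](t,0)\le C_\rho h^\nu .
\end{equation}
We estimate $\Delta_h^2w(0,0)$ in two ways.

\smallskip
\emph{Using the steps that are not flat.} Let $\Phi:=f-F_{\R^d\setminus B}[u]$, so that $\p_tu+\A_Bu=\Phi$ in $B$. Take a smooth cutoff $\zeta$ supported in $B_{3r_0/8}$ and equal to one in $B_{r_0/4}$, and set
\[
G(t,x):=-\zeta(x)\int_{t-h}^t\Phi(t',x)\dd t',\qquad v:=\Delta_hu+G .
\]
By \eqref{eq:u-holder} and \eqref{eq:crude}, $\|G\|_{L^\infty}+[G]_\beta\le C_\rho h$ on $Q^0$. In $Q_{\tau_0/2,\,r_0/4}$,
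\[
\p_tv=-\Delta_h\A_Bu=-\LL_B\Delta_hu=-\LL_B(v-G),
\]
where the kernel is that of Proposition \ref{p:decay} with $\xi=0$. Hence $\osc_{Q^N}v\le C_\rho(1-\delta)^{P_N}E_0$. On the other hand,
\[
v(t,0)=\Delta_hw(t,0)+\int_{t-h}^tF_{B_*\setminus B}[u](t',0)\dd t' .
\]
Both $(0,0)$ and $(-h,0)$ belong to $Q^N$. Using \eqref{eq:outer}, we get
\begin{equation}\label{eq:first}
|\Delta_h^2w(0,0)|\le C_\rho(1-\delta)^{P_N}E_0+C_\rho h^{1+\nu}.
\end{equation}

\smallskip
\emph{Using the flat steps.} Let $m_n:=\omega_n/\tau_n=\omega_n^{p-1}r_n^{-sp}$. The ratio $m_{n+1}/m_n$ equals $\kappa_0^a$ at a flat step and $\kappa_1^{-sp}$ at any other step. With $\Xi:=\kappa_0^{-a}\kappa_1^{-sp}$, this gives
\begin{equation}\label{eq:m}
m_j\le C_\rho\,\kappa_0^{aj}\,\Xi^{P_N}\qquad\text{for }0\le j\le N .
\end{equation}
By \eqref{eq:rescale}, up to an additive constant,
\[
w(t,0)=\omega_NU_N(t/\tau_N,0)-\int_0^tF_{B_*\setminus B_{2r_N}}[u](t',0)\dd t' .
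\]
Since $|U_N|\le1$ and $\omega_N=\tau_Nm_N\le Chm_N$, we obtain
\[
|\Delta_h^2w(0,0)|\le Chm_N+h\osc_{t\in[-2h,0]}F_{B_*\setminus B_{2r_N}}[u](t,0).
\]
The set $B_*\setminus B_{2r_N}$ is covered by $B_*\setminus B$ and the annuli $D_j$ with $j<N$. The first part is controlled by \eqref{eq:outer}. For $y\in D_j$ and $t,t'\in[-2h,0]$, estimate \eqref{eq:U-holder} for $U_j$ gives
\[
|\bar u(t,y)|\le2\omega_j,\qquad|\bar u(t,y)-\bar u(t',y)|\le C\omega_j(h/\tau_j)^\nu .
\]
So $D_j$ contributes at most $C\omega_j^{p-1}r_{j+1}^{-sp}(h/\tau_j)^\nu\le Cm_j4^{\nu(j-N)}$ to the oscillation. Fix $\vartheta$ with $\max\{\kappa_0^a,4^{-\nu}\}<\vartheta<1$. Summing over $j$ and using \eqref{eq:m},
\begin{equation}\label{eq:secondbound}
|\Delta_h^2w(0,0)|\le C_\rho h\,\Xi^{P_N}\vartheta^N+C_\rho h^{1+\nu}.
\end{equation}

\smallskip
\emph{Conclusion.} Choose a universal $\varsigma>0$ with $\Xi^\varsigma\vartheta<1$. If $P_N\ge\varsigma N$ we use \eqref{eq:first}, and otherwise we use \eqref{eq:secondbound}. By \eqref{eq:N}, both $(1-\delta)^{\varsigma N}$ and $(\Xi^\varsigma\vartheta)^N$ are at most $C_\rho h^{\alpha_1}$, for a universal $\alpha_1\in(0,\nu]$.
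\end{proof}

\section{Proof of the main theorem}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We first work under \eqref{eq:standing}. Choose $\lambda_0\in(0,\nu]$ so that none of the numbers $\lambda_j:=\lambda_0+j\alpha_1$ equals one, and let $k$ be the first index with $\lambda_k>1$. Since $\alpha_1$ does not depend on $\rho$, we can now fix a universal $\rho\le\rho_0$ with $k\rho^{sp}\le1/4$ and $k\rho\le1/8$. Set
\[
h_0:=\rho^{sp}/8,\qquad\mathcal Q_j:=Q_{1/2-j\rho^{sp},\ 9/8-j\rho},\qquad d_h:=\Delta_hw/h .
\]
We have the identity
\begin{equation}\label{eq:dyadic}
d_h-d_{2h}=\frac{\Delta_h^2w}{2h}.
\end{equation}

We claim that $|\Delta_hu|\le Ch^{\lambda_j}$ in $\mathcal Q_j$ for $0<h\le h_0$ and $0\le j<k$. For $j=0$ this follows from \eqref{eq:u-holder}. If the claim holds for some $j<k$, then Proposition \ref{p:second} gives
\begin{equation}\label{eq:gain}
|\Delta_h^2w|\le Ch^{\lambda_{j+1}}\quad\text{in }\mathcal Q_{j+1},\qquad0<h\le h_0 .
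\end{equation}
Suppose that $\lambda_{j+1}<1$. We sum \eqref{eq:dyadic} over the increments $h,2h,4h,\dots$ until they exceed $h_0$, and use that $w$ is bounded. This gives $|d_h|\le Ch^{\lambda_{j+1}-1}$ in $\mathcal Q_{j+1}$. Since $u-w$ is Lipschitz in time, the claim follows for $j+1$.

Thus \eqref{eq:gain} holds with the exponent $\lambda_k>1$ in $\mathcal Q_k\supset Q_{1/4,1}$. We now sum \eqref{eq:dyadic} over the increments $h/2,h/4,\dots$. The continuous functions $d_{2^{-i}h}$ converge uniformly, and their limit must be the distributional derivative $\p_tw=V$. Hence $V$ is continuous and
\[
|V-d_h|\le Ch^{\lambda_k-1}\quad\text{in }Q_{1/4,1},\qquad0<h\le h_0 .
\]
Taking $h=h_0$ shows that $|V|\le C$. Let $\nu':=\min\{\beta,\nu\}$, and let $z,z'\in Q_{1/4,1}$ with $0<|z-z'|\le1$. The H\"older continuity of $w$ gives
\[
|V(z)-V(z')|\le Ch^{\lambda_k-1}+Ch^{-1}|z-z'|^{\nu'} .
\]
The choice $h=h_0|z-z'|^{\nu'/2}$ proves that $V$ is H\"older continuous in $Q_{1/4,1}$, with a universal exponent and a universal norm.

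Finally, let $u$ be as in the statement, and let $(t,x),(t',y)\in Q_{1,1}$ with $t'\le t$. We apply the above to the function of Section \ref{s:scaling} with $t_0=t$. This rescaling divides $V$ by $M^{p-1}$. We get $|V|\le CM^{p-1}$, and also the H\"older estimate when $M^{p-2}(t-t')<1/4$. For larger values of $t-t'$, the estimate follows from the bound on $|V|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
By \eqref{eq:J} and H\"older's inequality, for $(t,x),(t',y)\in Q_{1,1}$,
\[
|F(t,x)-F(t',y)|\le C(M)\Big(|x-y|+|u(t,x)-u(t',y)|+\|u(t,\cdot)-u(t',\cdot)\|_{L^{p-1}_{sp}(\R^d)}\Big).
\]
Since $u$ is H\"older continuous and $\p_tu=-\dsp u=V-F$, both (1) and (2) follow. If $u$ is a bounded solution in $(0,\infty)\times\R^d$, we apply Theorem \ref{t:holder} around every point. It shows that $t\mapsto u(t,\cdot)$ is locally H\"older continuous with values in $L^\infty(\R^d)\subset L^{p-1}_{sp}(\R^d)$. So (2) applies after a translation and a rescaling.
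\end{proof}

\section{Gradient regularity}

We now assume $\gamma=1$ and $p<2/(1-s)$, so that $b>1$ by the choice made after \eqref{eq:ab}. We write $\delta_\xi u(t,x):=u(t,x+\xi)-u(t,x)$.

\begin{proof}[Proof of Theorem \ref{t:gradient}]
We work under \eqref{eq:standing} and translate a point of $Q_{1/2,9/8}$ to the origin. For $0<|\xi|\le\rho/8$, let $N$ be the largest index with $|\xi|\le r_N/8$. Then $r_N\le C|\xi|$ and $N\ge c\log(1/|\xi|)-C_\rho$.

Let $B:=B_{r_0/2}$ and $v:=\delta_\xi u$. In $Q_{\tau_0/2,\,r_0/4}$ we have $\p_tv+\LL_Bv=R$, where the kernel is that of Proposition \ref{p:decay} with $h=0$, and
\[
R(t,x)=\delta_\xi f(t,x)-F_{\R^d\setminus(B+\xi)}[u](t,x+\xi)+F_{\R^d\setminus B}[u](t,x).
\]
The symmetric difference of $B$ and $B+\xi$ has measure at most $C|\xi|$, and $|u|\le1$ there. Together with \eqref{eq:crude}, this gives $|R|\le C_\rho(|\xi|+|v|)$. Proposition \ref{p:decay} with $G=0$ yields
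\[
|\delta_\xi^2u(0,0)|=|v(0,\xi)-v(0,0)|\le C_\rho(1-\delta)^{P_N}\Big(|\xi|+\sup_{Q^0}|\delta_\xi u|\Big).
\]

On the other hand, the quotient $\omega_n/r_n$ is multiplied by $\kappa_0^{b-1}<1$ at a flat step, and by $\kappa_1^{-1}$ at any other step. Since $|U_N|\le1$,
\[
|\delta_\xi^2u(0,0)|\le4\omega_N\le C_\rho|\xi|\,\kappa_0^{(b-1)N}\big(\kappa_0^{1-b}\kappa_1^{-1}\big)^{P_N}.
\]
We compare $P_N$ with a small multiple of $N$, as at the end of the proof of Proposition \ref{p:second}. This gives a universal $\alpha_2>0$ such that
\[
|\delta_\xi^2u(0,0)|\le C_\rho|\xi|^{\alpha_2}\Big(|\xi|+\sup_{Q^0}|\delta_\xi u|\Big).
\]

This is the spatial version of Proposition \ref{p:second}. We take $\xi=he_i$ for a coordinate vector $e_i$, and repeat the proof of Theorem \ref{t:main} with $\delta_{he_i}u$ in place of both $\Delta_hu$ and $\Delta_hw$. It shows that each $\p_iu$ is bounded and H\"older continuous in $Q_{1/4,1}$, jointly in $(t,x)$. Undoing the rescaling of Section \ref{s:scaling} multiplies the gradient by $M$ and gives the stated estimate.
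\end{proof}

\end{document}
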